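\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\sat}{\textsc{Sat}}

\title{Bidirectional Traffic on a Path: A Short Hardness Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider jobs that travel both ways along a path whose segments can serve
only one direction at a time. Disser, Klimm, and L\"ubbecke showed that
minimizing the total completion time is $\NP$-hard even for identical jobs.
We give a short proof of their theorem by a direct reduction from \sat.
Each variable is one segment that alternates between the two directions, and
each clause is tested by one job that crosses the whole path. The copying and
reordering of binary choices, which make up most of the original proof, are
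not needed.
\end{abstract}

\section{Introduction}

On a single-track railway line or a narrow canal, vehicles can follow each
other closely, but oncoming vehicles can pass each other only at turnouts.
A dispatcher must therefore decide, for every stretch between two turnouts,
when to reverse the direction of traffic. Each reversal affects when vehicles
reach the other stretches.

Disser, Klimm, and L\"ubbecke~\cite{DKL} formalized this task as the
\emph{bidirectional scheduling problem}. Jobs are released over time and move
to the left or to the right along a path of segments. A job needs a
\emph{processing time} to enter a segment and a \emph{transit time} to cross
it. A job behind it has to wait only for the former, an oncoming job for both.
The main theorem of~\cite{DKL} states that minimizing the sum of the arrival
times is $\NP$-hard even if all processing times are zero and all transit
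times are one.

\subsubsection*{Our results.}

We give a simpler proof of this theorem, and of its corollary for unit
processing times (Section~\ref{sec:hardness}). The only external fact we use
is that \sat, the satisfiability problem for formulas in conjunctive normal
form, is $\NP$-hard~\cite{Cook}. Table~\ref{tab:compare} compares the two
reductions.

The original reduction can link two binary choices only if they are stored
close together. It therefore keeps many copies of each choice, synchronizes
them, and permutes them by adjacent transpositions until the desired pair
meets. We store each choice once, on a segment that every clause job crosses.
The key observation is that a job can cross such a segment \emph{without being
affected by the choice}. If it has to leave the preceding segment at an even
step and can use the following segment only at an odd step, it loses exactly
one time unit, whichever parity the segment in between prefers.

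\begin{table}[tb]
\centering\small
\caption{Ingredients of the two hardness proofs.}\label{tab:compare}
\begin{tabular}{lll}
\toprule
 & Disser et al.~\cite{DKL} & this paper\\
\midrule
reduction from & \textsc{MaxCut} & \sat\\
gadgets & vertex, copy, transposition, edge & variable, clause\\
copies of a choice & one every nine segments & one\\
job multiplicities & three separated scales & one\\
multi-segment jobs & in both directions & one rightbound per clause\\
\bottomrule
\end{tabular}
\end{table}

\subsubsection*{Significance.}

The new reduction shows that the problem is hard even if every leftbound job
crosses just one segment, so that long routes never meet head-on. Moreover, a
formula with $n$ variables yields only $m=3n+1$ segments, however many clauses
it has. Under the Exponential Time Hypothesis~\cite{IP}, the problem thus
cannot be solved in time $2^{o(m)}$ times a polynomial in the input size.

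\subsubsection*{Related work.}

The closest work is~\cite{DKL}, and we are not aware of another proof of its
hardness theorem. We borrow three ideas from it. Our variable gadget is its
vertex gadget, extended over the whole time horizon. We reserve time on a
segment with large groups of blocking jobs, as is done there. Finally, we also
pass to unit processing times by scaling. What is new is the clause gadget,
which replaces the copy, transposition, and edge gadgets. The paper~\cite{DKL}
also contains an approximation scheme, dynamic programs, and results on jobs
that may pass each other, which we do not revisit.

With different processing times, hardness is inherited from single machine
scheduling with release dates, studied by Lenstra et al.~\cite{LRB}.
Passchyn and Spieksma~\cite{PS} proved hardness results for the related problem
of operating a sequence of locks on a waterway. Meusel et al.~\cite{MMR} used
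the connection between parities and waiting times to show that designing
timetables of period two is $\NP$-complete in general networks. Boyar et
al.~\cite{BFLSS} studied online packet forwarding on a line with traffic in one
direction.

\section{Preliminaries}\label{sec:prelim}

We use the model of~\cite{DKL}. The segments $1,\dots,m$ are numbered from left
to right, and segment~$i$ has a transit time $\tau_i\in\mathbb N$. Every
job~$j$ is either \emph{rightbound} or \emph{leftbound}. It has a release date
$r_j\in\mathbb N$, a processing time $p_j\in\mathbb N$, and a nonempty set
$M_j$ of consecutive segments, which it crosses in its direction, beginning
with segment~$s_j$. A \emph{schedule} assigns a start time $S_{ij}$ to every
job~$j$ and every $i\in M_j$. With $C_{ij}=S_{ij}+p_j+\tau_i$, it is
\emph{feasible} if the following conditions hold.
\begin{enumerate}
\item $r_j\le S_{s_jj}$ for every job $j$.
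\item $C_{ij}\le S_{i'j}$ whenever $i'$ follows $i$ on the route of $j$.
\item On every segment $i$, jobs of the same direction have disjoint intervals
$[S_{ij},S_{ij}+p_j)$.
\item On every segment $i$, jobs of opposite directions have disjoint intervals
$[S_{ij},C_{ij})$.
\end{enumerate}
The \emph{completion time} $C_j$ is the value of $C_{ij}$ on the last segment
of~$j$, and the task is to minimize $\sum_j C_j$. The \emph{waiting time}
of~$j$ is $C_j-r_j-\sum_{i\in M_j}(p_j+\tau_i)$. Total waiting time and total
completion time differ by a constant of the instance, so we may minimize
either.

Suppose now that all $p_j=0$ and all $\tau_i=1$. Then Condition~3 is void.
Rounding all start times down preserves inequalities of the forms $r_j\le S$
and $S+1\le S'$, and hence feasibility. We may therefore restrict attention to
integral schedules.

It is convenient to let the clock of each segment lag one unit behind that of
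its left neighbor. We say that job~$j$ \emph{uses slot}~$d$ of segment~$i$ if
$S_{ij}=i+d$, and that it is \emph{released in slot}~$d$ if $r_j=s_j+d$. In our
reduction, every job is rightbound or crosses only one segment. For such
instances, feasibility means exactly two things:
\begin{itemize}
\item the slot numbers of each job, beginning with its release slot, never
decrease along its route, and
\item no slot of a segment is used in both directions.
\end{itemize}
The waiting time of a job is its last slot number minus its release slot
number.

\section{Hardness of bidirectional scheduling}\label{sec:hardness}

We prove the following theorem. This section explains the idea, and
Appendix~\ref{app:proofs} contains the complete proofs.

\begin{theorem}[\cite{DKL}]\label{thm:main}
Bidirectional scheduling is $\NP$-hard, even for instances with $p_j=0$ for all
jobs~$j$ and $\tau_i=1$ for all segments~$i$.
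\end{theorem}

Each variable $x_v$ of a given formula gets one segment. Heavy traffic from
both sides forces this segment to change direction in every slot, and the
parity of its rightbound slots is the value of~$x_v$. All other segments are
\emph{gates}, on which we close slots of our choice by releasing many leftbound
jobs. Every variable segment has its own gate on either side.

Each clause gets a time window and one rightbound job that crosses the whole
path. During the window, the two gates around $x_v$ admit rightbound jobs only
in slots of prescribed parities. The job thus meets a sequence of parities, and
it waits one unit whenever this sequence changes. The sequence $1,x_v,1$ tests
the literal $x_v$: it has no change if the literal is true and two changes
otherwise. In the same way, $0,x_v,0$ tests $\bar x_v$. The sequence $0,x_v,1$
always has one change, so it skips the variable.

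The job is therefore slowest exactly when all literals of its clause are false.
A final gate holds it until one slot before that worst case. As a result, a
satisfied clause saves exactly one unit of waiting time, no matter how many of
its literals are true (cf.~Table~\ref{tab:example}).

\begin{table}[tb]
\centering\small
\caption{The job of the clause $x_1\vee\bar x_3$ for $n=3$. The last three rows
give the slots it uses, counted from the start of its window. The final gate
opens in slot~$7$. Only the first assignment violates the clause.}
\label{tab:example}
\begin{tabular}{l|ccc|ccc|ccc|c}
\toprule
segment & 1&2&3&4&5&6&7&8&9&10\\
rightbound parity & 1&$x_1$&1&0&$x_2$&1&0&$x_3$&0& \\
\midrule
$x=(0,0,1)$ & 1&2&3&4&4&5&6&7&8&\textbf{8}\\
$x=(1,0,1)$ & 1&1&1&2&2&3&4&5&6&\textbf{7}\\
$x=(1,1,0)$ & 1&1&1&2&3&3&4&4&4&\textbf{7}\\
\bottomrule
\end{tabular}
\end{table}

Scaling the time axis carries the result over to nonzero processing times.

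\begin{corollary}[\cite{DKL}]\label{cor:unit}
Bidirectional scheduling is $\NP$-hard, even for instances with $p_j=1$ for all
jobs~$j$ and the same transit time $\tau$ on all segments.
\end{corollary}

\begin{thebibliography}{9}

\bibitem{BFLSS}
J.~Boyar, L.~M. Favrholdt, K.~S. Larsen, K.~Schewior, and R.~van Stee.
Forwarding packets greedily on the line. arXiv:2603.06039, 2026.

\bibitem{Cook}
S.~A. Cook. The complexity of theorem-proving procedures.
In \emph{Proc.\ STOC}, pages 151--158, 1971.

\bibitem{DKL}
Y.~Disser, M.~Klimm, and E.~L\"ubbecke. Scheduling bidirectional traffic on a
path. In \emph{Proc.\ ICALP}, 2015. Full version: arXiv:1504.07129.

\bibitem{IP}
R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT.
\emph{J. Comput. Syst. Sci.}, 62(2):367--375, 2001.

\bibitem{LRB}
J.~K. Lenstra, A.~H.~G. Rinnooy Kan, and P.~Brucker. Complexity of machine
scheduling problems. \emph{Ann. Discrete Math.}, 1:343--362, 1977.

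\bibitem{MMR}
J.~Meusel, M.~M\"uller-Hannemann, and K.~Reinhardt. Directed temporal tree
realization for periodic public transport: Easy and hard cases.
In \emph{Proc.\ ATMOS}, 2025. arXiv:2504.07920.

\bibitem{PS}
W.~Passchyn and F.~C.~R. Spieksma. Scheduling parallel batching machines in a
sequence. \emph{J. Sched.}, 22:335--357, 2019.

\end{thebibliography}

\appendix

\section{Proofs of Section~\ref{sec:hardness}:\newline
Hardness of bidirectional scheduling}\label{app:proofs}

Consider a \sat\ instance with variables $x_1,\dots,x_n$ and clauses
$c_0,\dots,c_{q-1}$, where $n,q\ge1$. We may assume that no clause contains
both a variable and its negation. An assignment is a vector $x\in\{0,1\}^n$,
with $1$ meaning true.

We use $3n+1$ segments. Segment $3v-1$ belongs to the variable $x_v$, and all
other segments are \emph{gates}. Let $T=4nq$. We divide the slots
$0,\dots,T-1$ into $q$ \emph{windows} of length $4n$, so that window~$k$ begins
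with the even slot $a_k=4nk$. A \emph{convoy} is a group of $T$ jobs that have
the same direction and release slot and cross the same single segment.

\subsubsection*{Variable gadget.}

In each of the slots $0,\dots,T-1$ of segment $3v-1$, we release one rightbound
and one leftbound convoy.

\begin{lemma}\label{lem:variable}
The convoys of a variable gadget have total waiting time at least~$T^2$. If it
is less than $T^2+T$, then the slots $0,\dots,T$ of the segment are used by the
two directions in alternation. Both alternating patterns can be achieved with
waiting time exactly $T^2$.
\end{lemma}

\begin{proof}
Of the two convoys released in slot $d$, at least one has no job in slot $d$.
Each of the $T$ pairs of convoys thus waits at least $T$, for a total of at
least~$T^2$.

A convoy released in slot $d$ with no job in slot $d$ or $d+1$ waits at
least~$2T$, which raises this bound to $T^2+T$. If there is no such convoy,
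then for every $d<T$ both directions occur in the slots $d$ and $d+1$. Since
each slot serves only one direction, the directions alternate.

Conversely, fix an alternating pattern and send each convoy in the earliest
slot of its direction. Then exactly one convoy of each pair waits, and it does
so for one time unit.
\end{proof}

\subsubsection*{Clause gadget.}

Fix a clause $c_k$. For an assignment $x$, define a binary word
$w_0w_1\dots w_{3n}$ by $w_0=0$ and, for $v=1,\dots,n$,
\[
(w_{3v-2},w_{3v-1},w_{3v})=
\begin{cases}
(1,x_v,1) & \text{if $c_k$ contains $x_v$,}\\
(0,x_v,0) & \text{if $c_k$ contains $\bar x_v$,}\\
(0,x_v,1) & \text{otherwise.}
\end{cases}
\]
Let $f_k(x)$ be the number of \emph{changes} in this word, that is, of indices
$i$ with $w_i\ne w_{i-1}$. Let $D_k$ be the value of $f_k$ at an assignment
that makes all literals of~$c_k$ false. Then $1\le D_k\le 3n$.

A triple of the third kind always contains one change. A triple of the first
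two kinds contains no change if its literal is true, and two changes otherwise.
Changes outside the triples do not depend on $x$. Hence
\begin{equation}\label{eq:changes}
f_k(x)=D_k-2\cdot(\text{number of literals of $c_k$ that are true under $x$}).
\end{equation}

We now \emph{close} some slots of window $k$. On each gate $i\le 3n$, we close
the slots whose parity differs from $w_i$; note that this letter does not
depend on~$x$. On the final gate $3n+1$, we close the first $D_k-1$ slots of
the window. In every closed slot we release one leftbound convoy. Finally, we
release one rightbound \emph{clause job} in slot $a_k$, which has to cross all
segments $1,\dots,3n+1$.

Call a slot $d<T$ \emph{blocked under} $x$ if it is a closed slot of a gate, or
if it belongs to a segment $3v-1$ and $d\not\equiv x_v\pmod 2$. Slots $d\ge T$
are never blocked.

\begin{lemma}\label{lem:clause}
Suppose that the job of $c_k$ may use exactly the slots that are not blocked
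under $x$. Then its least possible waiting time is $D_k-1$ if $x$ satisfies
$c_k$, and $D_k$ otherwise. This value is attained within window $k$.
\end{lemma}

\begin{proof}
It is optimal to take the earliest possible slot on every segment, because by
induction along the path no other choice is ever ahead. Within window $k$, the
unblocked slots of a segment $i\le 3n$ are those of parity $w_i$, and the
release slot $a_k$ has parity $w_0$. So on segment $i$ the slot number of the
job grows by one if $w_i\ne w_{i-1}$, and stays the same otherwise. As $3n<4n$,
the job does not leave the window. It thus uses slot $a_k+f_k(x)$ on
segment~$3n$ and slot $a_k+\max\{f_k(x),D_k-1\}$ on the final gate. The claim
follows from~\eqref{eq:changes}.
\end{proof}

\subsubsection*{Construction.}

The instance consists of the $n$ variable gadgets and the $q$ clause gadgets.
It has at most $2(3n+1)T^2+q$ jobs and can be built in polynomial time.

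\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let
\[
W=nT^2+\sum_{k=0}^{q-1}(D_k-1).
\]
Since $\sum_k D_k\le 3nq<T$, we have $W<nT^2+T$. We show that the formula is
satisfiable if and only if some feasible schedule has total waiting time at
most~$W$.

Let $x$ be a satisfying assignment. Send the convoys on the gates without
delay. Schedule the gadget of $x_v$ as in Lemma~\ref{lem:variable}, with
rightbound jobs in the slots of parity $x_v$. Every slot $d<T$ used by a
leftbound job is then blocked under $x$. We can therefore add the clause jobs
as in Lemma~\ref{lem:clause} without conflict, and the total waiting time
is~$W$.

Conversely, consider a feasible integral schedule with total waiting time at
most $W<nT^2+T$. By Lemma~\ref{lem:variable}, each variable gadget contributes
at least~$T^2$. Hence each of them contributes less than $T^2+T$, and each
convoy on a gate contributes less than $T$. It follows that every variable
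segment alternates; let $x_v$ be the parity of the rightbound slots among
$0,\dots,T$ on segment $3v-1$. It also follows that every convoy on a gate has
a job that uses its release slot. So every slot blocked under $x$ is used by a
leftbound job, and the clause jobs must avoid it. By Lemmas~\ref{lem:variable}
and~\ref{lem:clause}, the total waiting time is at least $W$ plus the number of
clauses violated by $x$. Thus $x$ satisfies the formula.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unit}]
Let $I$ be the instance above, with jobs numbered $0,\dots,N-1$, and let $B$ be
the integer bound on the total completion time that corresponds to $W$. Put
$\tau=NB+1$. Obtain $I'$ from $I$ by setting all processing times to~$1$, all
transit times to $\tau$, and the release dates to $\tau r_j$. We show that $I$
admits total completion time at most $B$ if and only if $I'$ admits at most
$(\tau+N)B$.

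Given such an integral schedule $S$ for $I$, let $S'_{ij}=(\tau+N)S_{ij}+j$.
The interval $[S'_{ij},S'_{ij}+1+\tau)$ lies inside the interval
$[S_{ij},S_{ij}+1)$ scaled by $\tau+N$. This yields Conditions 1, 2, and~4, as
well as the bound on the objective. Condition~3 holds because the start times
on each segment are distinct integers.

Given such a schedule $S'$ for $I'$, let $S_{ij}=S'_{ij}/\tau$. The interval
$[S_{ij},S_{ij}+1)$ lies inside the interval $[S'_{ij},S'_{ij}+1+\tau)$ scaled
by $1/\tau$. Hence $S$ is feasible for~$I$, with total completion time at most
$(\tau+N)B/\tau<B+1$. Rounding the start times down gives a feasible schedule
with total completion time at most $B$.
\end{proof}

\end{document}
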